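# ARBITRARY OPTIMAL GEVREY EXPONENTS OCCUR

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The exponents $s$ for which a sum of squares of analytic vector fields satisfying the bracket hypothesis is $G^s$ hypoelliptic form a half-line. It is shown that in each dimension at least four, every half-line in $[1,\infty)$, open or closed, arises from vector fields with polynomial coefficients. Thus the optimal exponent can be any real number $s_0\ge1$, and it need not be attained.

## 1. INTRODUCTION

Let $L$ be a sum of squares of finitely many real vector fields with analytic coefficients, satisfying the bracket hypothesis near the origin. For $1\le s<\infty$, the Gevrey class $G^s$ consists of the smooth functions obeying local bounds $|\partial^\alpha u|\le C^{|\alpha|+1}|\alpha|^{s|\alpha|}$. We call $L$ $G^s$ hypoelliptic at a point if every distribution $u$ with $Lu\in G^s$ near that point is itself in $G^s$ near it. Hypoellipticity in an open set means hypoellipticity at each of its points.

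**Definition.** $\mathcal G(L)$ is the set of $s\ge1$ for which $L$ is $G^s$ hypoelliptic in some neighborhood of $0$. Its infimum is the optimal exponent, which is said to be attained if it belongs to $\mathcal G(L)$.

By a theorem of Derridj and Zuily [10], $\mathcal G(L)$ is nonempty. Since $L$ is locally solvable in $L^2$, a theorem of Métivier [14] (see the introduction of [8]) shows that $s\in\mathcal G(L)$ implies $[s,\infty)\subset\mathcal G(L)$. So $\mathcal G(L)$ is a half-line, and one may ask which half-lines occur.

Christ [8] proved that for integers $1\le p\le q$,
$$\mathcal G\big(\partial_x^2+x^{2(p-1)}\partial_{t_1}^2+x^{2(q-1)}\partial_{t_2}^2\big)=[q/p,\infty).$$
Nonisotropic refinements are due to Bove and Tartakoff [6] and to Hashimoto, Hoshino and Matsuzawa [11]. Sharp exponents for other families have since been found by Albano, Bove and Mughetti [2], Bove and Mughetti [3],[4], and Chinni [7]; see also [5]. Every optimal exponent known to us from earlier work is rational and is attained. In this note it will be shown that neither property holds in general, and that there is no restriction on the half-line at all.

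**Theorem 1.1.** *Let $s_0\ge1$ be real, and let $I$ be either $[s_0,\infty)$ or $(s_0,\infty)$. In each dimension at least four there is a sum of squares $L$ of real polynomial vector fields, satisfying the bracket hypothesis everywhere, that is $G^s$ hypoelliptic everywhere if $s\in I$, and is not $G^s$ hypoelliptic at $0$ for any other $s\ge1$.*

The operators are explicit. Let $(w,t)=(x,y_1,y_2,t)$ be coordinates in $\mathbb R^4$. For $\beta\in[1,3]$ and $\nu\in\{0,1\}$ set
$$R=y_1^2y_2^2+y_1^6+y_2^6,\qquad R_i=R+\tfrac\beta2\,y_i\partial_{y_i}R,$$
$$Y=R_2\,y_1\partial_{y_1}-R_1\,y_2\partial_{y_2},\qquad a=y_1^{5-2\nu}y_2^{2+\nu}.$$
Fix integers $p\ge13$ and $k\ge24$, put $P=p+12$ and $m=P+k+1$, and define
$$L=\partial_x^2+x^{2p}(Y+a\,t\partial_t)^2+x^{2P}\big(\Delta_y+(t\partial_t)^2+|w|^{2k}\partial_t^2\big),\tag{1.1}$$
$$\sigma=\frac{3(\beta-1)}{\beta+3}\in[0,1],\qquad s_0=\frac{m}{P+1-\sigma}.\tag{1.2}$$

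**Theorem 1.2.** *Let $I=[s_0,\infty)$ if $\nu=0$, and $I=(s_0,\infty)$ if $\nu=1$. The operator (1.1) is $G^s$ hypoelliptic in $\mathbb R^4$ for $s\in I$, and is not $G^s$ hypoelliptic at $0$ for $s\notin I$.*

**Theorem 1.3.** *The operator*
$$L=\partial_x^2+(\partial_{y_1}+x^3y_1y_2^2\,t\partial_t)^2+\partial_{y_2}^2+\big(|y|^2y_1^2y_2^2(y_1y_2-x^3)^2+|w|^{16}\big)\partial_t^2\tag{1.3}$$
*is $G^s$ hypoelliptic in $\mathbb R^4$ for every $s>1$, but is not analytic hypoelliptic at $0$.*

In both operators the final term is a sum of squares of fields $b_i(w)\partial_t$ with $b_i$ polynomial. One $b_i$ is a power of $x$, and the bracket hypothesis follows.

These two results imply Theorem 1.1. Given $s_0>1$, take $m$ large, let $P+1=\lceil m/s_0\rceil$, and choose $\beta$ so that $\sigma=P+1-m/s_0$. Theorem 1.3 supplies $(1,\infty)$, and the Laplacian supplies $[1,\infty)$. In higher dimensions let $y$ have further components, include them in $\Delta_y$, $|y|$ and $|w|$, and add the terms $\partial_{y_j}^2$, $j\ge3$, to (1.3). The proofs apply unchanged, with the weights of Section 3 independent of the new variables and the curves of Section 4 drawn where those variables vanish.

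For example, $p=13$ and $k=24$ give $s_0=50(\beta+3)/(23\beta+81)$. This varies continuously and strictly monotonically with $\beta$, while the characteristic variety remains the symplectic manifold $\{x=\xi=0\}$. Hence no formula involving only finitely many integer invariants, such as orders of vanishing and lengths of brackets, can give the optimal exponent in general. Our examples need one more dimension than those of [8]. We do not know whether irrational or unattained exponents occur in dimensions two and three.

The proofs rest on a criterion, established in Section 2, in terms of the existence of certain weights. It is in the spirit of Christ's proposal [9] that Gevrey hypoellipticity should be governed by weights that are Lipschitz for a metric on phase space. A correction analogous to our function $\phi$, and the polynomial $R$, appear in Example 9 of [9] for a different purpose. The field $t\partial_t$ is borrowed from Métivier's operator [15]. We also use three classical devices: exponential weights as in Agmon [1], the logarithm of a positive supersolution as in Moser [17], and weighted interior estimates as in Morrey and Nirenberg [16].

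Since $L$ is real, we consider only real valued solutions. The letters $C,c$ stand for positive constants that may change at each occurrence, $A\approx B$ means $cB\le A\le CB$, and $\|\cdot\|$ is the $L^2$ norm. A function $u$ is *of class $s$ in the variables $z$* on a set $O$ if $\|\partial_z^\alpha u\|_{L^2(O)}\le C^{|\alpha|+1}|\alpha|^{s|\alpha|}$ for all $\alpha$.

## 2. A CRITERION FOR GEVREY REGULARITY

In this section $(w,t)\in\mathbb R^d\times\mathbb R$ and
$$L=\sum_jZ_j^2+V(w)\partial_t^2,\qquad Z_j=X_j+a_j(w)\,t\partial_t,\qquad Z_1=\partial_{w_1}.\tag{2.1}$$
The $X_j$ are smooth real vector fields on $\mathbb R^d$, possibly zero, the $a_j$ are smooth and real, and $V\ge0$ is smooth. Both (1.1) and (1.3) have this form.

**Definition.** $L$ satisfies $(H_s)$ if there exist a ball $\Omega\subset\mathbb R^d$ centered at $0$, a constant $C$, and for each large even $N$ a real function $\phi_N\in C^\infty(\Omega)$, such that $|\phi_N|\le C$ and
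$$N^2\sum_j\|(a_j-X_j\phi_N)g\|^2\le C\sum_j\|X_jg\|^2+CN^{2s}\int Vg^2\quad\text{for all }g\in C_0^\infty(\Omega).\tag{2.2}$$

**Theorem 2.1.** *Let $s\ge1$ and let $L$ take the form (2.1).*

(a) *If $L$ is $G^s$ hypoelliptic at $0$, then it satisfies $(H_s)$.*

(b) *If $L$ satisfies $(H_s)$, there is a neighborhood $\Omega'$ of $0$ in $\mathbb R^d$ with the following property. If $u\in C_0^\infty(\Omega'\times\mathbb R)$ and $Lu$ is of class $s$ in $t$ on $\Omega'\times\mathbb R$, then so is $u$.*

Both parts use the identity
$$\partial_t^nZ_j=(Z_j+na_j)\partial_t^n\tag{2.3}$$
and the Poincaré inequality
$$\|g\|\le2r\|\partial_{w_1}g\|\quad\text{if $g$ is supported where }|w_1|\le r.\tag{2.4}$$

*Proof of* (a). Under the partial Fourier transform $u(w,t)=\int e^{it\tau}v(w,\tau)\,d\tau$, the operator $L$ becomes
$$\hat L=\sum_j(W_j-a_j)^2-\tau^2V,\qquad W_j=X_j-a_j\tau\partial_\tau.$$
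The essential point is that $\hat L$ has real coefficients and obeys a maximum principle.

Let $B\subset\mathbb R^d$ be a small ball centered at $0$. Let $\mathcal H$ be the closure of the real functions in $C_0^\infty(B\times\mathbb R)$ under the norm $(\sum_j\|W_jg\|^2+\int\tau^2Vg^2)^{1/2}$, which dominates $\|g\|$ by (2.4). The divergence of $W_j$ depends only on $w$. Therefore the bilinear form of $-\hat L$ is
$$\mathcal E(g,g')=\sum_j\langle W_jg,W_jg'\rangle+\langle\tau^2Vg,g'\rangle+\Big\langle\sum_jc_jW_jg+c_0g,\,g'\Big\rangle$$
with bounded coefficients $c_j,c_0$. By (2.4), $\mathcal E$ is coercive on $\mathcal H$ if $B$ is small enough.

If $g\in\mathcal H$, the chain rule gives $g_+\in\mathcal H$ and $W_jg_+=1_{\{g>0\}}W_jg$, so $\mathcal E(g,g_+)=\mathcal E(g_+,g_+)$. Consequently, if $-\hat Lg$ is a nonpositive $L^2$ function, then $g\le0$.

Put $e(\tau)=\exp(-\langle\tau\rangle^{1/s})$, where $\langle\tau\rangle=(1+\tau^2)^{1/2}$. The Lax–Milgram theorem provides $v\in\mathcal H$ with $-\hat Lv=e$. Take $0\le\chi\in C_0^\infty(B)$ equal to $1$ near $0$. Then $\chi e^2\in\mathcal H$ and $|\hat L(\chi e^2)|\le Ce$, so the maximum principle yields
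$$v\ge c\,\chi(w)e(\tau)^2.\tag{2.5}$$

The corresponding function $u$ satisfies $Lu=-\int e^{it\tau}e(\tau)\,d\tau$, which belongs to $G^s$. By hypothesis $u\in G^s$ near $0$. Fix a small ball $\Omega$ on which $\chi=1$, and for even $n$ define
$$M_n(w)=(-i\partial_t)^nu(w,0),\qquad w\in\Omega.$$
Then
$$M_n(w)=\int\tau^nv(w,\tau)\,d\tau\quad\text{for almost every }w\in\Omega.$$
To see this, test $(-i\partial_t)^nu(w,\cdot)$ against an even, nonnegative, compactly supported approximate identity whose Fourier transform is nonnegative. Fatou's lemma shows that $\tau^nv(w,\cdot)\ge0$ is integrable, and dominated convergence then gives the formula.

Thus the smooth function $M_n$ is real. From (2.5) and the Gevrey bounds for $u$,
$$c^nn^{sn}\le M_n\le C^nn^{sn}\quad\text{in }\Omega,\ \text{for even }n\ge2.\tag{2.6}$$
Hölder's inequality for the probability measure $M_n^{-1}\tau^nv\,d\tau$ gives
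$$M_{n+2}/M_n\le(M_{2n}/M_n)^{2/n}\le Cn^{2s}.$$
Now apply $(-i\partial_t)^n$ to the equation for $u$, use (2.3), and set $t=0$:
$$\sum_j(X_j+na_j)^2M_n=VM_{n+2}-\int\tau^ne\,d\tau\le Cn^{2s}VM_n.$$

Define $\phi_n$ by $M_n=n^{sn}\exp(-n\phi_n)$. These functions are uniformly bounded by (2.6). With $\psi_j=n(a_j-X_j\phi_n)$ we have $(X_j+na_j)M_n=\psi_jM_n$, so the last inequality reads
$$\sum_j(X_j\psi_j+\psi_j^2)\le Cn^{2s}V.$$
Multiply by $g^2$ and integrate by parts to obtain
$$\sum_j\|\psi_jg\|^2\le Cn^{2s}\int Vg^2+\sum_j\|\psi_jg\|\big(2\|X_jg\|+C\|g\|\big).$$
Together with (2.4), this is (2.2) for $N=n$. □

*Proof of* (b). Fix a large even $N$, and write $\phi=\phi_N$ and $\eta_j=a_j-X_j\phi$. For $g\in C_0^\infty(\Omega\times\mathbb R)$ put
$$Q(g)=\sum_j\|Z_jg\|^2+\int V(\partial_tg)^2.$$
The function $\bar g(w)=\|g(w,\cdot)\|_{L^2(\mathbb R)}$ is Lipschitz and has compact support. Since $\int g\,t\partial_tg\,dt=-\bar g^2/2$, it satisfies
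$$|X_j\bar g|\le\|Z_jg(w,\cdot)\|_{L^2(\mathbb R)}+\tfrac12|a_j|\,\bar g\quad\text{almost everywhere}.$$
Applying (2.2) to $\bar g$, and using (2.4), we find
$$N^2\sum_j\|\eta_jg\|^2\le CQ(g)+CN^{2s}\int Vg^2.\tag{2.7}$$

Let $u_n=\exp(n\phi)\,\partial_t^nu$ and $f_n=\exp(n\phi)\,\partial_t^nLu$. By (2.3),
$$\sum_j(Z_j+n\eta_j)^2u_n+V\partial_t^2u_n=f_n.$$
Pair this with $u_n$, using the identity
$$-\langle(Z+n\eta)^2g,g\rangle=\|Zg\|^2-n^2\|\eta g\|^2+\langle(Z+n\eta)g,(\operatorname{div}Z)g\rangle.$$
The result is
$$Q(u_n)\le Cn^2\sum_j\|\eta_ju_n\|^2+C\|u_n\|^2+C\|f_n\|^2,$$
with $C$ independent of $n$ and $N$. If $\Omega'$ is small, (2.4) absorbs the term $\|u_n\|^2$ into the left side.

Let $1\le n\le\varepsilon N$, where $\varepsilon$ is a small constant. Then (2.7) gives $Q(u_n)\le CN^{2s}\int Vu_n^2+C\|f_n\|^2$. Because $u_n=\exp(\phi)\,\partial_tu_{n-1}$ and $\phi$ is bounded, it follows that
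$$Q(u_n)\le CN^{2s}Q(u_{n-1})+C^nN^{2sn}.$$
By iteration, $\|\partial_t^nu\|^2\le C^{n+1}Q(u_n)\le C^{n+1}N^{2sn}$. For given large $n$, choose $N$ between $n/\varepsilon$ and $n/\varepsilon+2$. □

## 3. GEVREY REGULARITY

Two standard results will be used. By Hörmander's theorem [12], the bracket hypothesis implies that $u$ is smooth wherever $Lu$ is. By [13, Theorem 8.6.1], the $G^s$ wave front set of $u$ lies in the union of that of $Lu$ and the characteristic variety of $L$. In particular $L$ is $G^s$ hypoelliptic wherever it is elliptic.

The second result has a further consequence for $s>1$. Let $z$ be a group of coordinates, with dual variables $\zeta$.

(W) *Suppose that near some point $Lu\in G^s$, $u$ is of class $s$ in $z$, and $\zeta\neq0$ on the characteristic variety. Then $u\in G^s$ near that point.*

Indeed, for a cutoff $\chi\in G^s$ the Fourier transform of $\chi u$ is $O(\exp(-c|\zeta|^{1/s}))$, so the wave front set contains no covector with $\zeta\ne0$.

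The positive halves of Theorems 1.2 and 1.3 follow from Theorem 2.1(b) and two lemmas.

**Lemma 3.1.** *Let $s>1$, and let $O=O'\times O''$ be a product of balls of radius at most $1$ in variables $(v,z)$. Consider real vector fields*
$$T_j=A_j+\sum_ic_{ji}(v,z)\partial_{z_i},$$
*where the $A_j$ are constant vector fields in $v$, possibly zero, and $A_1=\partial_{v_1}$. Assume that $\partial_z^\alpha c_{ji}\in C^1(\overline O)$ and $|\partial_z^\alpha c_{ji}|\le C^{|\alpha|+1}\alpha!\,\mu(v)$ for all $\alpha$, where $\mu\ge0$ is bounded and continuous.*

*Let $u$ vanish for $v$ outside a compact subset of $O'$, let $\partial_z^\alpha u\in C^2(\overline O)$ for all $\alpha$, and let $f=\sum_jT_j^2u$ be of class $s$ in $z$ on $O$. Suppose that the pointwise inequality*
$$\mu^s|\partial_{z_i}g|\le C\sum_j|T_jg|\qquad(g\in C^1)\tag{3.1}$$
*holds for all $i$ with at most one exception, and that $u$ is of class $s$ on $O$ in the exceptional variable if there is one. Then $u$ is of class $s$ in $z$ on $O'\times O'''$ for every $O'''\Subset O''$.*

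For small $\delta>0$ write $\ell=\log(1/\delta)$.

**Lemma 3.2.** *For each small $\delta$ there is a smooth function $\phi$ on the disk $\{y\in\mathbb R^2:|y|<1/2\}$ such that, uniformly in $\delta$,*
$$|\phi|\le C,\qquad|a-Y\phi|\le C\delta^{12-\sigma},\qquad|\nabla\phi|\le C\ell^\nu\delta^{-\sigma}(1+|y|/\delta)^{10}.$$

We first deduce the regularity assertions, and then prove the lemmas.

*Proof of regularity for (1.1).* Let $s\in I$. Then
$$s\ge1+\frac k{p+13}\ge1+\frac{12}p=\frac Pp.$$
Suppose that $Lu\in G^s$ near some point. Since $L$ is elliptic where $x\ne0$, we may assume that $x=0$ at this point.

Assume first that $(y,t)\ne0$ there. After multiplication by a $G^s$ cutoff in $x$, the function $u$ has compact support in $x$, and still $Lu\in G^s$, because $u\in G^s$ where $x\neq0$. Apply Lemma 3.1 with $v=x$, $z=(y,t)$ and $\mu=|x|^p$, the $T_j$ being all the fields whose squares make up $L$. We have $\mu^s\le|x|^P$. Thus (3.1) holds for $y_1,y_2$ because of the fields $x^P\partial_{y_i}$. It holds for $t$ because $|t|+|w|^k$ is bounded below near the point. By (W), $u\in G^s$ near the point.

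It remains to treat the origin. We claim that $(H_s)$ holds. Given $N$, put $\delta=N^{-s/m}$ and let $\phi_N$ be the function of Lemma 3.2. Since $m/s_0=P+1-\sigma$ and $s\in I$,
$$N\ell^\nu\delta^{-\sigma}\le C\delta^{-P-1}.$$
The nonzero functions $a_j-X_j\phi_N$ are among $x^p(a-Y\phi_N)$, $-x^P\partial_{y_i}\phi_N$ and $x^P$. Here $V=x^{2P}|w|^{2k}\ge x^{2(m-1)}$ and $k\ge10$. Hence
$$N|a_j-X_j\phi_N|\le C\delta^{-1}\Big[\Big|\frac x\delta\Big|^p+\Big|\frac x\delta\Big|^P\Big(1+\frac{|y|}\delta\Big)^k\Big]\le C\big(\delta^{-1}+\delta^{-m}V^{1/2}\big).$$
Rescaling the elementary case $\delta=1$ shows that
$$\delta^{-2}\|g\|^2\le C\|\partial_xg\|^2+C\delta^{-2m}\|x^{m-1}g\|^2.$$
As $\delta^{-m}=N^s$, this proves (2.2).

Now let $Lu\in G^s$ near $0$. We already know that $u\in G^s$ in a punctured neighborhood. So if $\chi\in G^s$ has small support and equals $1$ near $0$, then $L(\chi u)$ is a compactly supported $G^s$ function. By Theorem 2.1(b), $\chi u$ is of class $s$ in $t$. Apply Lemma 3.1 to $\chi u$ as before, this time with $t$ as the exceptional variable, and conclude by (W). □

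*Proof of regularity for (1.3).* Let $s>1$. The operator is elliptic where $w\ne0$, so it suffices to consider a point $(0,t_0)$. Put $\rho=y_1y_2$. The coefficients $a_j$ are the components of the differential form
$$\omega=x^3y_1y_2^2\,dy_1,\qquad\text{and}\qquad V^{1/2}\approx|y|\,|\rho|\,|\rho-x^3|+|w|^8.$$
Fix $\chi_0\in C_0^\infty(\frac12,\frac32)$ equal to $1$ near $1$. For $|w|<1/2$ and $x\ne0$ define
$$\varrho=\rho/x^3,\qquad\phi=x^9\chi_0(\varrho)\log|y_1|,$$
and set $\phi=0$ where $x=0$. Where $\chi_0(\varrho)\neq0$ we have $|y_1|\ge|x|^3/2$. Thus the derivatives of $\phi$ of order $i\le2$ are $O(|x|^{9-3i}\log(1/|x|))$, and $\phi\in C^2$.

Where $xy_1\ne0$,
$$\omega-d\phi=x^9\big(\varrho^2-\chi_0(\varrho)\big)\frac{dy_1}{y_1}-\log|y_1|\;d\big(x^9\chi_0(\varrho)\big).$$
Since $|\varrho^2-\chi_0(\varrho)|\le C\varrho^2|\varrho-1|$, the first term is $O(|y_2||\rho||\rho-x^3|)=O(V^{1/2})$. Since $|\chi_0'(\varrho)|\le C|\varrho||\varrho-1|$,
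$$\big|d\big(x^9\chi_0(\varrho)\big)\big|\le Cx^8+Cx^6|y||\chi_0'(\varrho)|\le C\min(V^{1/2},x^6).$$
The second term is therefore at most $C\log(1/|x|)\,|x|^{6(1-1/s)}V^{1/(2s)}$. Altogether, and by continuity everywhere,
$$|\omega-d\phi|\le CV^{1/(2s)}.\tag{3.2}$$

In the coordinates $v=w$, $z=t\exp(-\phi(w))$, the fields whose squares make up $L$ become
$$\partial_{w_j}+(a_j-\partial_{w_j}\phi)\,z\partial_z\qquad\text{and}\qquad b_i\exp(-\phi)\,\partial_z,$$
where $\sum b_i^2=V$. By (3.2) they satisfy the hypotheses of Lemma 3.1, including (3.1), with $\mu=V^{1/(2s)}$.

Let $Lu\in G^s$ near $(0,t_0)$. Multiplying $u$ by a $G^s$ cutoff in $w$ preserves this property, by ellipticity where $w\neq0$. Since $\partial_z^n=\exp(n\phi)\partial_t^n$, being of class $s$ in $z$ is the same as being of class $s$ in $t$. Lemma 3.1 shows that $u$ is of class $s$ in $t$ near $(0,t_0)$. Now apply (W) in the original coordinates. □

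*Proof of Lemma 3.1.* Write $\partial^\alpha=\partial_z^\alpha$. Let $r(z)$ be the distance from $z$ to $\partial O''$, put $r_n=r^{sn+1}$, and define the finite quantities
$$D_n=\max_{|\alpha|=n}\sum_j\|r_n\partial^\alpha T_ju\|,\qquad F_n=\max_{|\alpha|=n}\|n\mu r^{-1}r_n\partial^\alpha u\|.$$
For a large fixed $C_0$ set $D_n^*=\sum_{i=0}^{n-1}(C_0n)^iD_{n-i}$, and define $F_n^*$ likewise, with $F_0^*=0$. Let $B_n$ denote any bound of the form $(Cn^s)^n$.

Let $|\alpha|=n\ge1$. Recall that $\sum_{|\gamma|=i+1}\binom\alpha\gamma\gamma!\le n^{i+1}$. By Leibniz's rule, $|[\partial^\alpha,T_j]g|$ is bounded by $\mu$ times a linear combination of the $|\partial^{\alpha'}g|$ with $|\alpha'|=n-i$, $0\le i<n$. For each $i$ the coefficients sum to at most $(Cn)^{i+1}$. Since $n/(n-i)\le2^i$ and $r\le1$, this gives
$$\|r_n[\partial^\alpha,T_j]u\|\le CF_n^*,\qquad\big|\langle[\partial^\alpha,T_j]T_ju,\,r_n^2\partial^\alpha u\rangle\big|\le CD_n^*F_n.\tag{3.3}$$
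Moreover
$$|T_jr_n|+r_n|\operatorname{div}T_j|\le Cn\mu r^{-1}r_n.\tag{3.4}$$

Any Lipschitz $g$ vanishing on $\partial O$ satisfies $\|g\|\le C\|T_1g\|$, as is seen by integrating $T_1(\exp(C_1v_1)g^2)$ with $C_1$ large. Taking $g=r_n\partial^\alpha u$, we get
$$\|r_n\partial^\alpha u\|\le C(D_n+F_n^*).\tag{3.5}$$

Pair the equation
$$\partial^\alpha f=\sum_jT_j\partial^\alpha T_ju+\sum_j[\partial^\alpha,T_j]T_ju$$
with $r_n^2\partial^\alpha u$, and integrate by parts in the first sum. By (3.3)–(3.5),
$$D_n^2\le CD_nF_n^*+CD_n^*F_n+B_n(D_n+F_n^*)\le C(D_n^*+B_n)(F_n^*+B_n).$$
Hence
$$D_n\le\tfrac12D_n^*+CF_n^*+B_n.\tag{3.6}$$

To bound $F_n$, use $n\mu/r\le\varepsilon+\varepsilon^{1-s}(n\mu/r)^s$ and $r^{-s}r_n=r_{n-1}$. If $\partial^\alpha$ involves a variable for which (3.1) holds, then (3.1) and (3.3) give $\|\mu^sr_{n-1}\partial^\alpha u\|\le C(D_{n-1}+F_{n-1}^*)$. Otherwise $\partial^\alpha$ is a power of the exceptional derivative, and this norm is at most $B_n$. With (3.5), we obtain
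$$F_n\le C\varepsilon(D_n+F_n^*)+C_\varepsilon n^s(D_{n-1}+F_{n-1}^*+B_n).\tag{3.7}$$

Fix $\varepsilon$ small. By (3.6) and (3.7), the quantities $E_n=D_n+F_n$ satisfy
$$E_n\le\sum_{i=1}^n(Cn^s)^iE_{n-i}+(Cn^s)^n.$$
For fixed $n$, induction on $n'\le n$ now yields $E_{n'}\le(2Cn^s)^{n'}(1+E_0)$. The lemma follows from (3.5), since $r$ is bounded below on $O'''$. □

We turn to the geometry of $Y$. In the open quadrant $y_1,y_2>0$ put
$$\rho=y_1y_2,\qquad\theta=\log(y_1/y_2),\qquad S=R/\rho^2=1+2\rho\cosh3\theta,$$
$$\gamma=\frac\beta{2+2\beta}\in\Big[\frac14,\frac38\Big],\qquad h=\rho S^\gamma.$$
Then
$$h^{1+\beta}=\rho R^{\beta/2},\qquad\rho\le h\le R^{1/2}.\tag{3.8}$$
We have $y_i\partial_{y_i}\log h=R_i/((1+\beta)R)$ and $R_i\approx R$. Consequently
$$Yh=0,\qquad Y\theta=R_1+R_2\approx R,$$
and the Jacobian matrix of $(\log h,\theta)$ with respect to $(\log y_1,\log y_2)$ is bounded, with bounded inverse. For fixed $\theta$, $h$ increases from $0$ to $\infty$ with $\rho$. So $(h,\theta)\in(0,\infty)\times\mathbb R$ are global coordinates on the quadrant.

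Set $\lambda=y_1^2/y_2$ and $q=h\exp(3|\theta|)$. Then $a=\rho^3\lambda^{1-\nu}$ and $\lambda^2=\rho\exp(3\theta)\le\min(S,q)$. In particular
$$0<a\le h^3S^{1/2-3\gamma}\le h^3.\tag{3.9}$$
From $S^{1+\gamma}-S^\gamma=2h\cosh3\theta$ we get $S^{1+\gamma}\approx1+q$. Thus the function $K=a/Y\theta$ satisfies
$$K\approx\frac{\rho\,\lambda^{1-\nu}}S\approx\frac{h\,\lambda^{1-\nu}}{1+q}\le h\,\frac{q^{(1-\nu)/2}}{1+q}.$$
The last two expressions are comparable when $\theta\ge0$ and $q\le1$, for then $S\approx1$ and $\lambda^2\approx q$. It follows that $K\le Ch$, and that for $0<h\le1/2$,
$$\int_{\mathbb R}K(h,\theta)\,d\theta\approx\int_0^{\frac13\log(1/h)}K(h,\theta)\,d\theta\approx h\log^\nu(1/h).\tag{3.10}$$
Finally, put $h_0=\delta^{4-\sigma/3}$. The definition of $\sigma$ is arranged so that
$$h_0^3=\delta^{12-\sigma},\qquad h_0^\beta=\delta^{\sigma+1+3\beta}.\tag{3.11}$$

*Proof of Lemma 3.2.* Note that $h\le1/2$ in the disk. Let $\chi$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. In the quadrant define
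$$\phi=\chi(h/h_0)\int_0^\theta K(h,\theta')\,d\theta'.$$
This function vanishes near the axes. Extend it to the disk so that it has the same parity as $a$ in each variable. Since $Y$ commutes with both reflections, it suffices to prove the estimates in the quadrant.

By (3.10), $\phi$ is bounded. Also $a-Y\phi=(1-\chi(h/h_0))\,a$, which is $O(\delta^{12-\sigma})$ by (3.9) and (3.11).

The function $K$ is a monomial divided by a polynomial with positive coefficients, so $|y_i\partial_{y_i}K|\le CK$, and therefore $|h\partial_hK|\le CK$. On the support of $\phi$ we have $h\ge h_0\ge\delta^4$. Thus (3.10) gives $|h\partial_h\phi|+|\partial_\theta\phi|\le Ch\ell^\nu$, whence $|y_i\partial_{y_i}\phi|\le Ch\ell^\nu$. Now $1/y_i\le|y|/\rho$, and by (3.8),
$$h/\rho=(R/h^2)^{\beta/2}\le(1+|y|^3/h_0)^\beta.$$
Using $h_0\le\delta^3$ and (3.11), we conclude that
$$|\nabla\phi|\le C\ell^\nu|y|(1+|y|^3/h_0)^\beta\le C\ell^\nu\delta^{-\sigma}(1+|y|/\delta)^{1+3\beta}.$$
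Since $1+3\beta\le10$, the proof is complete. □

## 4. GEVREY IRREGULARITY

By Theorem 2.1(a), the negative halves of Theorems 1.2 and 1.3 are consequences of the following.

**Proposition 4.1.** *The operator (1.1) does not satisfy $(H_s)$ for any $s\in[1,\infty)\setminus I$. The operator (1.3) does not satisfy $(H_1)$.*

In each case the obstruction is that the increments of a weight $\phi$ around a closed curve sum to zero. For (1.1) the curve follows two nearby orbits of $Y$.

**Lemma 4.2.** *Let $\delta$ be small. Suppose that $\phi$ is $C^1$ on the square $[0,\delta]^2$ and satisfies there*
$$|a-Y\phi|\le\kappa\delta^{12},\qquad|\nabla\phi|\le\kappa.$$
*Then $\kappa\ge c\,\delta^{-\sigma}\ell^{\nu-1/2}$.*

*Proof.* By (3.8), each level curve of $h$ is the graph of a decreasing bijection of $(0,\infty)$. For $\delta^4\le h\le\delta^3$, the part of this curve inside the square is an arc $\Gamma_h$ running from $(y_*,\delta)$ to $(\delta,y_*)$. Since $\delta^6\le R\le1$ at the endpoints, (3.8) gives
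$$\delta^{16}\le y_*\le h^{1+\beta}\delta^{-1-3\beta}.\tag{4.1}$$
In particular $|\theta|\le C\ell$ on $\Gamma_h$.

The arc contains the portion of the curve where $0\le\theta\le\frac13\log(1/h)$, because there $y_2^2\le y_1^2=\rho\exp(\theta)\le h^{2/3}\le\delta^2$. So by (3.10),
$$J(h):=\int_{\Gamma_h}K\,d\theta\approx h\ell^\nu.$$
The increment of $\phi$ along $\Gamma_h$ is $\int_{\Gamma_h}(Y\phi/Y\theta)\,d\theta$. Since $Y\theta\ge cR\ge ch^2$, this increment equals
$$J(h)+O(\kappa\delta^{12}\ell h^{-2}).$$

Take $h_1=h_0\ell^{1/6}$ and $h_2=\varepsilon h_1$, where the constant $\varepsilon$ is so small that $J(h_2)\le J(h_1)/2$. Both levels lie in $[\delta^4,\delta^3]$ when $\delta$ is small. By (4.1) and the gradient bound, the increments of $\phi$ along the two arcs differ by at most $2\kappa h_1^{1+\beta}\delta^{-1-3\beta}$. Hence
$$h_1\ell^\nu\le C\kappa\big(\delta^{12}\ell h_1^{-2}+h_1^{1+\beta}\delta^{-1-3\beta}\big).$$
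Dividing by $h_1$ and using (3.11), we obtain
$$\ell^\nu\le C\kappa\delta^\sigma(\ell^{1/2}+\ell^{\beta/6})\le C\kappa\delta^\sigma\ell^{1/2}.\qquad\square$$

*Proof of Proposition 4.1 for (1.1).* Suppose that $(H_s)$ holds. For large even $N$ put
$$\delta=N^{-s/m},\qquad\kappa=N^{-1}\delta^{-P-1}=\delta^{-\sigma}\delta^{m/s-m/s_0}.$$
Fix nonzero bump functions $\chi_1\in C_0^\infty(1,2)$ and $\chi_2\in C_0^\infty(\{|y|<1\})$. For $y^0$ in the square $[0,\delta]^2$, let $g=g_{y^0}$ be the function
$$\chi_1(x/\delta)\,\chi_2\big((y-y^0)/\delta^{12}\big),$$
normalized in $L^2$. Since $p\ge12$, each $\|X_jg\|$ is $O(\delta^{-1})$. On the support of $g$ we have $x\approx\delta$ and $N^sV^{1/2}\le C\delta^{-1}$. The right side of (2.2) is therefore $O(\delta^{-2})$. The terms on the left coming from $x^p(Y+a\,t\partial_t)$, from $x^P\partial_{y_i}$ and from $x^Pt\partial_t$ give, respectively,
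$$\|(a-Y\phi_N)g\|\le C\kappa\delta^{12},\qquad\|(\nabla_y\phi_N)g\|\le C\kappa,\qquad1\le C\kappa.\tag{4.2}$$

Define $\phi(y^0)=\int\phi_N\,g_{y^0}^2\,dx\,dy$. Then $\nabla\phi(y^0)=\int(\nabla_y\phi_N)g_{y^0}^2$, which is $O(\kappa)$. On the support of $g_{y^0}$, the function $a$ and the coefficients of $Y$ differ from their values at $y^0$ by $O(\delta^{12})$. So (4.2) also gives $|a-Y\phi|\le C\kappa\delta^{12}$ at $y^0$.

Lemma 4.2 now yields
$$\delta^{m/s-m/s_0}\ge c\,\big(\log(1/\delta)\big)^{\nu-1/2}$$
along a sequence $\delta\to0$. This is impossible if $s<s_0$, and also if $s=s_0$ and $\nu=1$. □

*Proof of Proposition 4.1 for (1.3).* Suppose that $(H_1)$ holds, and let $\omega=x^3y_1y_2^2\,dy_1$ as before. Dividing (2.2) by $N^2$ gives
$$\int|\omega-d\phi_N|^2g^2\le CN^{-2}\|\nabla g\|^2+C\int Vg^2.$$
A subsequence of $\{\phi_N\}$ therefore converges weakly in $H^1_{\mathrm{loc}}(\Omega)$. Its limit $\phi$ satisfies $\int|\omega-d\phi|^2g^2\le C\int Vg^2$ for every $g\in C_0^\infty(\Omega)$, so $|\omega-d\phi|\le CV^{1/2}$ almost everywhere. Mollifying $\phi$ and passing to the limit, we find that
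$$\Big|\oint_\Gamma\omega\Big|\le C\oint_\Gamma V^{1/2}\,|dw|\tag{4.3}$$
for every closed piecewise smooth curve $\Gamma\subset\Omega$.

For small $\varepsilon>0$ let $\Gamma$ be the boundary, in the plane $x=\varepsilon$, of the region
$$\varepsilon^{3/2}\le y_1\le\varepsilon,\qquad0\le y_2\le\varepsilon^3/y_1.$$
Only the hyperbolic side contributes to the left side of (4.3). There $\omega=\varepsilon^9dy_1/y_1$, so the left side equals $\frac12\varepsilon^9\log(1/\varepsilon)$.

On the right side, $\Gamma$ has length $O(\varepsilon)$, so the term $|w|^8$ contributes $O(\varepsilon^9)$. The term $|y||\rho||\rho-x^3|$ vanishes on the hyperbolic side and on the side $y_2=0$. On each of the two remaining sides it is at most $2y_1\varepsilon^6$, while that side has length $\varepsilon^3/y_1$. Thus the right side of (4.3) is $O(\varepsilon^9)$, and letting $\varepsilon\to0$ gives a contradiction. □
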